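# Analysis of the D-wave Σ-type heavy baryon states with the QCD sum rules at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the heavy baryon currents of lowest dimension for every light spin $j\ge1$ and both parities. In the static limit we calculate, in closed form, the complete $\mathcal O(\alpha_s)$ correction to the perturbative term of their correlation matrix, including the mixing of the λ and ρ modes. We also give the power corrections through dimension four. This takes the sum rules for the D-wave Σ-type doublets $(\frac32^+,\frac52^+)$ and $(\frac52^+,\frac72^+)$ to next-to-leading order. At $\mu=2.4$ GeV the perturbative terms increase by 24–81%, depending on the current. For the λ-mode $(\frac52^+,\frac72^+)$ doublet of the $\Omega_c$, a candidate for the $\Omega_c(3327)$, the pole residue increases by about 30% and the mass decreases by about 0.05 GeV at fixed threshold and Borel parameter.

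## 1 Introduction

In 2023 the LHCb collaboration found two new structures in the $\Xi_c^+K^-$ spectrum [1]. With statistical errors only, their parameters are

$$
\begin{aligned}
\Omega_c(3185):&\quad M=3185.1\pm1.7\ \text{MeV},\quad \Gamma=50\pm7\ \text{MeV},\\
\Omega_c(3327):&\quad M=3327.1\pm1.2\ \text{MeV},\quad \Gamma=20\pm5\ \text{MeV}.
\end{aligned}
$$

Quark models place the $\Omega_c(3327)$ among the 1D states [2–4]. The strong decay analysis of Ref. [2] favors $J^P=\frac52^+$, with the light degrees of freedom in $j^P=3^+$, while Ref. [3] suggests $\frac32^+$.

Wang, Lu and Liu studied the D-wave Σ-type states with $J\le\frac52$ in QCD sum rules at finite charm mass, and obtained $3.33$–$3.35$ GeV for the λ-mode $\Omega_c$ [5]. Mao et al. treated five doublets in heavy quark effective theory (HQET) [6], with the currents of Ref. [7]. Both calculations are of leading order (LO) in $\alpha_s$.

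For the ground states, the next-to-leading-order (NLO) correction is close to 100% at $\mu=1$ GeV [8]. It is also known at finite heavy quark mass [9] and in parity-projected sum rules [10]. Those calculations use currents without derivatives, which cannot reach $j\geq2$. For currents with derivatives, radiative corrections are available for light quark–antiquark pairs [11,12], but to our knowledge not for heavy baryons.

In this work we obtain the NLO correction for any number of covariant derivatives, distributed in any way between the two light quarks. The main result is Eqs. (5)–(7). We work in the static limit and keep the condensate coefficients at LO.

We derive the sum rules in Sect. 2, evaluate them in Sect. 3 and conclude in Sect. 4. The Appendix contains the single-line diagrams and the power corrections.

## 2 QCD sum rules for the Σ-type D-wave baryon states

We use Euclidean space, with heavy quark velocity $v=e_4$ and $x=\tau v$. The correlation matrix is defined by

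$$
\langle J_{a'b'}(x)\bar J_{ab}(0)\rangle=\frac{1+\gamma_4}{2}\,\frac{3}{\pi^4\tau^{2j+4}}\,\Pi_{ab,a'b'}(\tau),\tag{1}
$$

with the currents

$$
J_{ab}=\varepsilon_{\alpha\beta\gamma}\left[\frac{\mathcal D_-^{a-1}q}{(a-1)!}\right]^T_\alpha C\,\Gamma\left[\frac{\mathcal D_-^{b-1}q'}{(b-1)!}\right]_\beta h_{v\gamma},\qquad a,b\ge1,\quad a+b=M\equiv j+1 .\tag{2}
$$

Here $n_\pm=(e_1\pm ie_2)/2$, $\gamma_\pm=n_\pm\cdot\gamma$, and $\mathcal D_\pm=n_\pm\cdot\mathcal D$ are covariant derivatives. The Dirac matrix is one of

$$
\Gamma=\gamma_-,\ \gamma_-\gamma_5\quad(\delta=1),\qquad\qquad \Gamma=\gamma_4\gamma_-,\ \gamma_4\gamma_-\gamma_5\quad(\delta=0),
$$

which also defines the label $\delta$. We take $q\ne q'$. For identical quarks the correlators of the allowed combinations are doubled.

The light fields in Eq. (2) form the extreme component of a spin-$j$ tensor, so the currents interpolate the doublet $J=j\pm\frac12$. The parity is $(-1)^{j-1}$ without $\gamma_5$ and $(-1)^j$ with it. A combination $\sum c_{ab}J_{ab}$ is of Σ type if $c_{ab}$ is symmetric, except for $\Gamma=\gamma_-\gamma_5$, where it must be antisymmetric. The opposite symmetry gives the Λ type.

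A derivative adds at most one unit of spin per unit of dimension, and a gluon field strength adds at most one unit per two. Hence Eq. (2) lists all currents of lowest dimension with light spin $j$, up to total spatial derivatives. In particular, they do not mix with gluonic operators. The D-wave Σ-type channels are

$$
\begin{aligned}
j^P=2^+:&\quad J_{12}-J_{21}\ \ (\Gamma=\gamma_-\gamma_5),\qquad J_{12}+J_{21}\ \ (\Gamma=\gamma_4\gamma_-\gamma_5),\\
j^P=3^+:&\quad J_\lambda=J_{13}+J_{22}+J_{31},\qquad J_\rho=2J_{13}-3J_{22}+2J_{31}\ \ (\Gamma=\gamma_-,\ \gamma_4\gamma_-).
\end{aligned}\tag{3}
$$

In $J_\lambda$ both derivatives act on the diquark as a whole. The current $J_\rho$ is orthogonal to it at LO.

The remaining D-wave channel, $j^P=1^+$, also contains the ground state, so a single-pole sum rule cannot isolate the excitation. This affects the λ-mode spin-$\frac12$ and spin-$\frac32$ currents of Ref. [5]. Their diquark factor contracts to $2\partial_\alpha\partial\cdot V-\frac12\partial^2V_\alpha$, with $V_\alpha=s^TC\gamma_\alpha s$. Since $\partial\cdot V=0$ at LO, what remains is an S-wave structure.

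On the hadron side, a current $\sum c_{ab}J_{ab}$ gives a pole at the binding energy $\bar\Lambda$ with residue $f$. Duality above a threshold $\omega_0$ leads to [13]

$$
f^2e^{-\bar\Lambda/T}=\int_0^{\omega_0}d\omega\,\rho(\omega)e^{-\omega/T},\qquad \bar\Lambda=\frac{\int_0^{\omega_0}d\omega\,\omega\rho(\omega)e^{-\omega/T}}{\int_0^{\omega_0}d\omega\,\rho(\omega)e^{-\omega/T}} .\tag{4}
$$

On the QCD side, let $S_a=\sum_{i\le a}1/i$, $S^{(2)}_a=\sum_{i\le a}1/i^2$ and $L=\ln(\mu\tau e^{\gamma_E}/2)$. In the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$, the perturbative term is

$$
\Pi_{ab,a'b'}=ab\,\delta_{aa'}+\frac{\alpha_s}{3\pi}\left(2L\,\mathsf A+\mathsf B\right)_{ab,a'b'} .\tag{5}
$$

The matrices $\mathsf A$ and $\mathsf B$ are symmetric. Their diagonal entries are

$$
\begin{aligned}
\mathsf A&=ab\left[8+\frac1a+\frac1b-4S_a-4S_b+\frac{2\delta}{M}\right],\\
\mathsf B&=ab\left[\beta_a+\beta_b-4-\frac{4\pi^2}{3}-S^{(2)}_a-S^{(2)}_b+X\Big(\frac1a+\frac1b\Big)-\frac{2\delta}{M}(1+X)\right],\\
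\beta_a&=2S_a^2-3S_a-\frac{2S_a}{a}+11+\frac{4\pi^2}{3},\qquad X=S_a+S_b-S_M .
\end{aligned}\tag{6}
$$

For $k=a'-a=b-b'>0$ the entries are

$$
\begin{aligned}
\mathsf A&=2ab'\Big(\frac1k+\frac\delta M\Big),\\
\mathsf B&=a'b\Big(\frac1k-\frac\delta M\Big)(S_{a'}+S_b-S_M-S_k)-ab'\Big(\frac1k+\frac\delta M\Big)(S_a+S_{b'}-S_M+S_k)-\frac{2\delta\,ab'}{M}.
\end{aligned}\tag{7}
$$

We now derive these formulas.

**Color decomposition.** The derivatives are generated by moving each light quark field to $zn_+$ at one vertex and to $x+wn_-$ at the other, joined to the vertices by Wilson segments. Correlators of such light-ray operators were used in Ref. [14]. The squared length of a quark line is $\tau^2-zw$. We set

$$
d=4-2\epsilon,\qquad \sigma=1-\epsilon,\qquad p_a=\frac{(1-\epsilon)_a}{a!},\qquad g_a=\frac{a\,p_a}{\sigma},
$$

$$
D(y)=\frac{\Gamma(\sigma)}{4\pi^{1+\sigma}y^{2\sigma}},\qquad \kappa=\frac{g_s^2\Gamma(\sigma)\tau^{2\epsilon}}{16\pi^{1+\sigma}}=\frac{\alpha_s}{4\pi}e^{2\epsilon L}\left[1+\mathcal O(\epsilon^2)\right].
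$$

The quark propagator $S=-\gamma\cdot\partial D$ enters as $\gamma_-S\gamma_+\propto(\tau^2-zw)^{-1-\sigma}$. A free line therefore gives $g_a\delta_{aa'}$.

At order $\alpha_s$ there is only one gluon. Let $\mathcal J_i$ be the current of light line $i$, including its segments, minus the current of the static line. It is conserved. The color generators satisfy $T_1+T_2+T_h=0$, $T_i^2=\frac43$ and $T_1\cdot T_2=-\frac23$, so the bare correction is

$$
\frac43\,g_ag_b\,(H_a+H_b)\,\delta_{aa'}+\frac23\,\mathcal X,\qquad \mathcal X=g_s^2\int d^dy\,d^dy'\;\mathcal J_1(y)\cdot\mathcal J_2(y')\,D(y-y').\tag{8}
$$

Here $H_a$ is the relative correction to one quark line closed by the static line, for unit charge. It is diagonal by rotational symmetry. The Appendix gives

$$
H_a=\kappa\left[\frac1\epsilon\Big(5+\frac2a-4S_a\Big)+\beta_a\right].\tag{9}
$$

**Reduction of $\mathcal X$ to the end points.** Integration by parts gives $\mathcal X=\frac12g_s^2\int d^dy\,F_1^{\mu\nu}F_2^{\mu\nu}$, where $F_i$ is the Maxwell field of $\mathcal J_i$. The power divergence on the static line is defined by continuation in $d$ and has no pole at $d=4$.

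Put $r_1=|y|$, $r_2=|y-x|$, $e^\eta=r_1/r_2$ and $\Omega=r_1r_2/\tau$. The flat metric is $\Omega^2$ times that of the cylinder $\mathbb R_\eta\times S^{d-1}$. The polar angle $\theta$ on the sphere is the angle between $y$ and $y-x$. Integrating over the sphere first, we write $\mathcal X=\int d\eta\,I(\eta,\epsilon)$.

Consider a line with label $a$ at the origin and $a'=a+k$ at $x$, where $k$ has either sign. With $y_\pm=y_1\pm iy_2$, its quark current is the $a=a'=1$ current times a constant times

$$
(y_+/r_1^2)^{a-1}(y_-/r_2^2)^{a'-1}.
$$

This factor scales as $e^{k\eta}$, because $r_{1,2}^2=\tau\Omega e^{\pm\eta}$ and $y_\pm/\Omega$ do not depend on $\eta$. The $a=a'=1$ current is a conformal three-point function and is invariant under shifts of $\eta$. So is the static line. The segments contribute only at the two end points. Two facts follow.

(a) Near $y=0$ the field is the homogeneous solution of degree $k-2+2\epsilon$, up to relative corrections that vanish as a positive power of $|y|$. Indeed, the corrections come from higher terms in the source and from solutions regular at the origin. A regular field with angular momentum $k$ in the 12-plane is $\mathcal O(|y|^{|k|-1})$. The same holds at $x$, with $k\to-k$.

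(b) At $d=4$ the Maxwell equations are conformally invariant, so $F(\eta+\eta_0)-e^{k\eta_0}F(\eta)$ is a source-free field on the cylinder. Its modes behave as $e^{\pm n\eta}$ with $n\ge|k|+1$, and (a) excludes all of them. Thus $F\propto e^{k\eta}$ exactly. The two lines have opposite $k$, so $I(\eta,0)$ is constant.

By (a), $I=I_\pm(\epsilon)e^{-2\epsilon|\eta|}$ for $\eta\gtrless0$, plus a remainder that is integrable uniformly in small $\epsilon$. By (b), the remainder vanishes at $\epsilon=0$. Hence $\mathcal X=(I_++I_-)/(2\epsilon)+\mathcal O(\epsilon)$, that is,

$$
\mathcal X=\frac\kappa\epsilon\Big[g_{a'}g_{b'}\,\mathcal E(ab\to a'b')+g_ag_b\,\mathcal E(a'b'\to ab)\Big]+\mathcal O(\epsilon),\qquad \mathcal E=2\sigma\langle F_1^{\mu\nu}F_2^{\mu\nu}\rangle .\tag{10}
$$

The brackets denote the average of the homogeneous solutions over the unit sphere. The factor $g_{a'}g_{b'}$ from the distant vertex has been taken out, and we now use units in which the sphere has area one, so that $D=y^{-2\sigma}/(2\sigma)$. It remains to find $\mathcal E$ through $\mathcal O(\epsilon)$.

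**The homogeneous solutions.** Let $\perp$ denote the $d-2$ directions orthogonal to $n_\pm$, and put $u=y_+y_-/y^2$. Let $D_a=p_{a-1}(y_+/y^2)^{a-1}D$ be the coefficient of $z^{a-1}$ in $D(y-zn_+)$. Near the origin the quark current is

$$
J^\mu=-y_-^{a'-1}\,\mathcal O^\mu D_a=\frac{g_a\,y_+^{a-1}y_-^{a'-1}}{y^{2\sigma+2a}}\left(2y_+n_-^\mu+\gamma_\perp^\mu\,\gamma_\perp\!\cdot y\right),\qquad
\mathcal O^\mu=4n_-^\mu\frac{\partial}{\partial y_-}+\gamma_\perp^\mu\,\gamma_\perp\!\cdot\partial .\tag{11}
$$

From

$$
\Box\,(y_-^ky^{2\epsilon}u^m)=4y_-^ky^{2\epsilon-2}\left[m(m+k)u^{m-1}-(m-\epsilon)(m+k+1)u^m\right]
$$

we see that $-\Box\Phi_{aa'}=y_-^{a'-1}D_a$ is solved by

$$
\Phi_{aa'}=-\frac{y_-^ky^{2\epsilon}}{8\sigma\epsilon\,a'}\sum_{m=\max(0,-k)}^{a-1}\frac{(-\epsilon)_m}{m!}u^m .\tag{12}
$$

The Feynman gauge potential of the quark and its segment is

$$
A^\mu=-\mathcal O^\mu\Phi_{aa'}+4(a'-1)n_-^\mu\Phi_{a,a'-1}+n_+^\mu\frac{D_{|k|}}{|k|},\tag{13}
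$$

where the last term comes from the segment and is present only for $k<0$. Its radial component is

$$
y\cdot A=2(a-\epsilon)\Phi_{aa'}+\delta_{k0}\,\frac{y^{2\epsilon}}{4\sigma\epsilon}.\tag{14}
$$

On the sphere $\langle u^{a-1}\rangle=1/g_a$. With $\varrho_b=g_bu^{b-1}$, induction on $a$ gives

$$
\begin{aligned}
Q_{ab}&\equiv\sum_{m=0}^{a-1}\frac{(-\epsilon)_m}{m!}\langle u^m\varrho_b\rangle=\frac{p_{a-1}p_b}{p_{a+b-1}},\\
U_{ab}&\equiv\sum_{m=0}^{a-1}p_m\langle(1-u)u^m\varrho_b\rangle=\frac{a\,p_ap_b}{(a+b)\,p_{a+b}} .
\end{aligned}\tag{15}
$$

The sum $U$ appears when the $\perp$ components of a current and a potential are contracted, since $y_\perp\cdot\partial\,(y^{2\epsilon}u^m)=2(\epsilon-m)(1-u)y^{2\epsilon}u^m$. It comes with the Dirac factor $\chi$ defined by

$$
\frac{\gamma_\perp^\mu\gamma_\perp^\nu\,\Gamma\,\gamma_\perp^\nu\gamma_\perp^\mu}{d-2}=\chi\,\Gamma,\qquad \chi=2\sigma\ \ (\delta=1),\qquad \chi=\frac{2\epsilon^2}{\sigma}\ \ (\delta=0).
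$$

No other Dirac structure is generated.

**Off-diagonal entries.** Take $k=a'-a>0$. The static line does not contribute. We pass to the radial gauge, $\hat A=A-\partial(y\cdot A)/(\pm k+2\epsilon)$ for lines 1 and 2, where the potentials are finite at $\epsilon=0$. Define $t_1=4\sigma\langle J_1\cdot\hat A_2\rangle$ and $t_2=4\sigma\langle J_2\cdot\hat A_1\rangle$. Averaging the identity

$$
\tfrac12F_1^{\mu\nu}F_2^{\mu\nu}=J_2\cdot\hat A_1+\partial_\mu(\hat A_1^\nu F_2^{\mu\nu})
$$

and its counterpart with $1\leftrightarrow2$ gives

$$
\mathcal E=t_2+8\sigma\epsilon(2\epsilon-k)\langle\hat A_1\cdot\hat A_2\rangle=t_1+8\sigma\epsilon(2\epsilon+k)\langle\hat A_1\cdot\hat A_2\rangle .
$$

Therefore $\mathcal E=\frac12(t_1+t_2)+\mathcal O(\epsilon^2)$.

The derivative along the current (11) is proportional to $2y_+\partial/\partial y_++y_\perp\cdot\partial$, which acts on $\Phi$ as multiplication by $2\epsilon$. Equations (11)–(15) then give

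$$
\begin{aligned}
t_2&=\frac1{a'}\left[\chi U_{ab}+\frac{2(a-\epsilon)}{k+2\epsilon}Q_{ab}\right],\\
t_1&=\frac1{b'}\left[\chi(U_{ba}-U_{ka})-\frac{2(b-\epsilon)}{k-2\epsilon}(Q_{ba}-Q_{ka})\right]+\frac{2p_{k-1}g_a}{k\,g_{a'}} .
\end{aligned}\tag{16}
$$

The last term is the segment contribution. With $p_a=1-\epsilon S_a+\dots$, we have through $\mathcal O(\epsilon)$

$$
\begin{aligned}
\tfrac12a'b't_2={}&\frac{ab'}{k}\Big[1-\epsilon\Big(X+\frac1M+\frac2k\Big)\Big]+\frac{\delta\,ab'}{M}\big[1-\epsilon(1+X)\big],\\
\tfrac12a'b't_1={}&\frac{ab'}{k}\big[1-\epsilon(S_{k-1}+S_a-S_{a'})\big]+\frac{\epsilon\,a'b}{k}\big(S_{b-1}+S_{a'-1}-S_{M-1}-S_{k-1}\big)\\
&+\frac{\delta\,a'b}{M}\big[1-\epsilon(1+X)\big]-\delta\,k\big[1-\epsilon(1+S_k+S_a-S_{a'})\big].
\end{aligned}\tag{17}
$$

The other end point follows from $(a,b,a',b')\to(b',a',b,a)$. Using $a'b=ab'+kM$, the four expressions add up to $2(\mathsf A+\epsilon\mathsf B)$, with $\mathsf A$ and $\mathsf B$ as in Eq. (7).

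**Diagonal entries.** For $k=0$ the radial and tangential currents are conserved separately. The radial current is $\varrho_a-\delta_v$, where $\delta_v$ is the point charge of the static line on the sphere. Its potential is $y^{2\epsilon}\psi\,d\ln|y|$ with $-\nabla^2\psi=\varrho_a-\delta_v$. The tangential current has a finite potential that is divergence free on the sphere. The radial derivative of that potential is $\mathcal O(\epsilon)$ and contributes to $\mathcal E$ only at $\mathcal O(\epsilon^2)$. Thus $\mathcal E=\mathcal E_{\rm mag}+\mathcal E_{\rm el}+\mathcal O(\epsilon^2)$.

Gradients do not couple to the tangential current, so we may use Eq. (13) for the magnetic part. With $P=p_ap_b/p_{M-1}$,

$$
\mathcal E_{\rm mag}=4\sigma\langle J_2\cdot A_1-\varrho_b\,y\cdot A_1\rangle=\frac{\chi U_{ab}}{a}+\frac{P-1}{\epsilon}.\tag{18}
$$

For the electric part we use $\nabla^2\varrho_{m+1}=4m(m+\sigma)(\varrho_m-\varrho_{m+1})$. The potential of $\varrho_a-1$ is then

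$$
\sum_{m=1}^{a-1}\frac{\varrho_{m+1}-1}{4m(m+\sigma)},
$$

and $\varrho_{m+1}$ vanishes at the position of the static charge. The self-energy $G$ of that charge is a sum over spherical harmonics. Continued from $\sigma<\frac12$, it equals

$$
4\sigma G=2\sum_{\ell\ge1}\frac{(2\sigma)_\ell}{\ell!}\Big(\frac1\ell+\frac1{\ell+2\sigma}\Big)=2\left[\pi\tan\pi\sigma-\frac{\Gamma'(1+2\sigma)}{\Gamma(1+2\sigma)}-\gamma_E\right]=-3-\epsilon\Big(5+\frac{4\pi^2}3\Big)+\dots
$$

Hence

$$
\mathcal E_{\rm el}=4\sigma G+\sum_{m=1}^{b-1}\frac{\sigma}{m(m+\sigma)}+\sum_{m=1}^{a-1}\frac{\sigma\langle\varrho_b\varrho_{m+1}\rangle}{m(m+\sigma)} .\tag{19}
$$

The first sum is $1-1/b-\epsilon(S_b^{(2)}-1)+\dots$. The summand of the second is $(1-\epsilon/m)(Q_{mb}-Q_{m+1,b})/\epsilon$, so that sum is

$$
\frac{1-Q_{ab}}{\epsilon}-\epsilon\sum_{m=1}^{a-1}\frac1m\Big(\frac1m-\frac1{m+b}\Big)+\dots,\qquad Q_{ab}=\frac{P}{1-\epsilon/a}.
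$$

The terms $(P-1)/\epsilon$ cancel between Eqs. (18) and (19), leaving

$$
\mathcal E=-2-\frac1a-\frac1b+\frac{2\delta}M+\epsilon\left[-4-\frac{4\pi^2}3-S_a^{(2)}-S_b^{(2)}+X\Big(\frac1a+\frac1b\Big)-\frac{2\delta}M(1+X)\right].\tag{20}
$$

In Eqs. (8) and (10) each pole multiplies a $d$-dimensional tree factor, as a counterterm does. The $\overline{\rm MS}$ subtraction therefore replaces $\kappa(\mathcal E_0+\epsilon\mathcal E_1)/\epsilon$ by $\frac{\alpha_s}{4\pi}(2L\mathcal E_0+\mathcal E_1)$, and likewise in $H_a$, after which $g_a\to a$. Equations (9), (17) and (20) now give Eqs. (5)–(7).

**Spectral densities.** For a current $\sum c_{ab}J_{ab}$ define $N=\sum ab\,c_{ab}^2$, $\bar A=c^T\mathsf Ac/N$ and $\bar B=c^T\mathsf Bc/N$. The inverse Laplace transform in $\tau$ gives

$$
\rho(\omega)=\frac{3N}{\pi^4}\left\{\frac{\omega^{2j+3}}{(2j+3)!}\left[1+\frac{\alpha_s}{3\pi}\Big(2\bar A\Big(\ln\frac{\mu}{2\omega}+S_{2j+3}\Big)+\bar B\Big)\right]+\frac{C_2\,\omega^{2j+1}}{(2j+1)!}+\frac{C_4\,\omega^{2j-1}}{(2j-1)!}\right\}.\tag{21}
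$$

Here $C_2\tau^2+C_4\tau^4=c^T\Pi^{\rm pow}c/N$, and $\Pi^{\rm pow}$ is given in the Appendix.

**Checks.** For $j=1$, Eq. (21) gives the nonlogarithmic coefficients of $\alpha_s/4\pi$ as $\frac{16}{15}(10\zeta_2+29)$ for $\delta=1$ and $\frac8{45}(60\zeta_2+151)$ for $\delta=0$. These are the two $\Sigma_Q$ results of Ref. [8].

The same ingredients with different color factors give the correlator of a light quark–antiquark pair. Its finite part, in units of $C_F\alpha_s/4\pi$, is

$$
\mathsf B^{q\bar q}=2\mathsf B-ab(\beta_a+\beta_b)\delta_{aa'}.
$$

For $\delta=1$, the choice $c_{ab}=1$ is a total derivative of the vector current and must reproduce the factor $1+\alpha_s/\pi$. The entries of $\mathsf B^{q\bar q}$ must therefore add up to $3\sum ab$. For $j=1,2,3,4$ they add up to $3,\,12,\,30,\,60$, as required.

Finally, the λ–ρ element of $\mathsf B^{q\bar q}$, divided by $N_\lambda=10$, is $1$ for $\delta=1$ and $\frac45$ for $\delta=0$. It must equal one third of the second Gegenbauer moment of the known NLO distributions, Eqs. (2.9) and (2.14) of Ref. [12]. Those moments are $3$ and $\frac{12}5$, in agreement.

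## 3 Numerical results and discussions

For $j=3$ and $\Gamma=\gamma_-$, in the basis $(J_{13},J_{22},J_{31})$, Eqs. (6) and (7) read

$$
\mathsf A=\begin{pmatrix}-\frac92&5&\frac32\\5&-10&5\\\frac32&5&-\frac92\end{pmatrix},\qquad
\mathsf B=\frac{4\pi^2}{3}\,{\rm diag}(3,4,3)+\begin{pmatrix}\frac{919}{24}&-\frac{41}{12}&-\frac{11}8\\-\frac{41}{12}&\frac{299}6&-\frac{41}{12}\\-\frac{11}8&-\frac{41}{12}&\frac{919}{24}\end{pmatrix}.
$$

The λ–ρ elements are $(\mathsf A,\mathsf B)=(8,5)$, and $(8,4)$ for $\Gamma=\gamma_4\gamma_-$. The currents that renormalize multiplicatively are rotated from the normalized $J_\lambda$ and $J_\rho$ by only $4.3^\circ$ and $5.3^\circ$, respectively. This supports treating the two modes separately.

We take $\mu=2.4$ GeV as in Ref. [5], with $\alpha_s=0.28$, and choose $\omega_0=2.4$ GeV and $T=0.3$ GeV. With the one-loop pole mass $m_c=1.49$ GeV, the threshold is at $3.89$ GeV, inside the range $3.95\pm0.10$ GeV used there for the $\Omega_c$.

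All the integrals reduce to

$$
P_n=1-e^{-8}\sum_{i<n}\frac{8^i}{i!},\qquad \int_0^8dt\,\frac{t^{n-1}e^{-t}}{(n-1)!}\ln\frac8t=\sum_{i\ge n}\frac{P_i}{i},
$$

and the numbers below are direct evaluations of these expressions. We have $P_6,\dots,P_{11}=0.8088,\ 0.6866,\ 0.5470,\ 0.4075,\ 0.2834,\ 0.1841$. The logarithmic integrals for $n=8,\dots,11$ are $0.1774,\ 0.1090,\ 0.0638,\ 0.0354$.

Table 1 shows the ratio $K$ of the NLO to the LO perturbative term in Eq. (4). It also shows the first-order shift $\delta\bar\Lambda$ caused by the logarithm, without power corrections.

| $j^P$ | $\Gamma$ | current | $N$ | $\bar A$ | $\bar B-\frac{4\pi^2}3$ | $K$ | $\delta\bar\Lambda$ (MeV) |
|---|---|---|---|---|---|---|---|
| $2^+$ | $\gamma_-\gamma_5$ | $J_{12}-J_{21}$ | 4 | $-7/6$ | $433/36$ | 1.59 | $+7$ |
| $2^+$ | $\gamma_4\gamma_-\gamma_5$ | $J_{12}+J_{21}$ | 4 | $1/2$ | $12$ | 1.81 | $-3$ |
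| $3^+$ | $\gamma_-$ | $J_\lambda$ | 10 | $2/5$ | $11$ | 1.77 | $-2$ |
| $3^+$ | $\gamma_-$ | $J_\rho$ | 60 | $-39/10$ | $991/72$ | 1.25 | $+15$ |
| $3^+$ | $\gamma_4\gamma_-$ | $J_\lambda$ | 10 | $-3/5$ | $259/20$ | 1.69 | $+2$ |
| $3^+$ | $\gamma_4\gamma_-$ | $J_\rho$ | 60 | $-61/15$ | $2519/180$ | 1.24 | $+15$ |

*Table 1: NLO coefficients and their effects for the D-wave Σ-type currents. They apply equally to $\Sigma_Q$, $\Xi_Q'$ and $\Omega_Q$.*

The correction is large and differs strongly between the λ and ρ modes, so it cannot be taken over from the ground state. It changes the shape of the perturbative density very little.

For the λ-mode $\Omega_Q$ doublet $(\frac52^+,\frac72^+)$ with $\Gamma=\gamma_-$, the Appendix gives

$$
C_2=-\frac{9}{40}m_s^2,\qquad C_4=\frac{\pi^2m_s\langle\bar ss\rangle}{120}-\frac{\langle g_s^2GG\rangle}{1152}.
$$

We use the standard values $m_s=0.09$ GeV, $m_s\langle\bar ss\rangle=-0.0013\ {\rm GeV}^4$ and $\langle g_s^2GG\rangle=0.474\ {\rm GeV}^4$, and include the factor 2 for identical quarks. The results are

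$$
\begin{aligned}
\text{LO}:&\quad\bar\Lambda=2.06\ {\rm GeV},\qquad f=0.028\ {\rm GeV}^5,\\
\text{NLO}:&\quad\bar\Lambda=2.00\ {\rm GeV},\qquad f=0.036\ {\rm GeV}^5 .
\end{aligned}\tag{22}
$$

The power corrections drop from 22% of the perturbative term to 12%, and this accounts for most of the mass shift. The pole contribution is about 26%, between the lower limits of 10% and 40% imposed in Refs. [6] and [5].

Equation (22) corresponds to $m_c+\bar\Lambda=3.49$ GeV. Changing $\omega_0$ by $\pm0.1$ GeV moves this by $\pm0.06$ GeV. As an indication of the truncation error, the factorized square of the mixed condensate lowers it to $3.38$ GeV. These values may be compared with $3.35^{+0.12}_{-0.14}$ GeV for $J^P=\frac52^+$ [5] and $3.49^{+0.30}_{-0.19}$ GeV for the doublet [6].

The absolute mass is only an estimate. It depends on the chosen threshold, and it omits the radiative corrections to the condensates and the $1/m_c$ corrections, which are sizable for charm [6]. Within these limitations the $\Omega_c(3327)$ is compatible with the $j^P=3^+$ doublet. We do not claim a smaller total error on the mass than Refs. [5,6], nor a determination of the spin.

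## 4 Conclusion

We have obtained the complete $\mathcal O(\alpha_s)$ perturbative correlation matrix, in the static limit, for the heavy baryon currents of lowest dimension with any light spin $j\ge1$ and either parity. Conformal invariance reduces the gluon exchange between the light quarks to a field energy on a sphere, which we evaluated in harmonic sums.

The result supplies NLO sum rules for the D-wave Σ-type doublets $(\frac32^+,\frac52^+)$ and $(\frac52^+,\frac72^+)$, together with their λ–ρ mixing. The perturbative terms grow by 24–81%, an effect absent from the existing D-wave sum rules. The same formulas cover the Λ-type baryons and all higher spins.

## Appendix

**The single-line correction.** We set $\tau=1$, use Feynman gauge, and define

$$
R_a=\prod_{i=2}^a\frac{i-2\epsilon}{i-\epsilon}=1-\epsilon(S_a-1)+\frac{\epsilon^2}2\left[(S_a-1)^2-3(S^{(2)}_a-1)\right]+\dots
$$

This is the ratio of the coefficients of $(zw)^{a-1}$ in $(1-zw)^{-2\sigma}$ and $(1-zw)^{-1-\sigma}$. We also need the one-loop integral

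$$
g_s^2\int d^dy\,S(Y-y)D(y)^2=\frac{\kappa}{\sigma\epsilon}(Y^2)^\epsilon S(Y).\tag{A1}
$$

The segments have no self-energy and do not couple to the static line, because $n_\pm^2=n_\pm\cdot v=0$. Five contributions remain.

1. The quark self-energy is $-\sigma$ times Eq. (A1) and gives $-\kappa R_a/\epsilon$.

2. The static self-energy gives $-4\kappa\int_0^1ds\,(1-s)s^{-2\sigma}=2\kappa/[\epsilon(1-2\epsilon)]$.

3. The exchange between the two segments is finite. It multiplies the tree term $(1-zw)^{-2}$ by $2\kappa\int_0^zds\int_0^wds'\,(1-ss')^{-1}=2\kappa\,{\rm Li}_2(zw)$, and gives $2\kappa(S_a^{(2)}-S_a/a)$.

4. For the exchange between the quark and a segment, use $\gamma_+S(y-zn_+)\gamma_+=2\gamma_+\partial_zD(y-zn_+)$. The two propagators starting on the null segment combine with one Feynman parameter $\alpha$, and Eq. (A1) yields

$$
-\frac{2\kappa}{\sigma\epsilon\,B(\sigma,\sigma)}\int_0^1d\alpha\,\alpha^{\sigma-2}\bar\alpha^{\sigma}\left[(1-zw)^{-2\sigma}-(1-\bar\alpha zw)^{-2\sigma}\right],\qquad\bar\alpha=1-\alpha .
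$$

The relative correction is $-\frac{2\kappa}{\sigma\epsilon}R_a\sum_{m=1}^{a-1}(\sigma)_m/(2\sigma)_m$. The sum telescopes to $\sigma(R_a^{-1}-1)/\epsilon$. The two segments together give $-4\kappa(1-R_a)/\epsilon^2$.

5. For the exchange between the quark and the static line, write $y=(\vec r,t)$. The part of $v\cdot J$ that is even in $\vec r$ has the numerator

$$
t(1-t)+r^2=r_1r_2\left[-\cos\theta+\frac{\sin^2\theta}{\cosh\eta-\cos\theta}\right].
$$

In the coordinates $(\eta,\theta)$ the relative correction is

$$
\int d\eta\,\left\langle\Big(-\cos\theta+\frac{\sin^2\theta}{\cosh\eta-\cos\theta}\Big)\,g_s^2\,\Omega\int_0^1ds\,D(y-sv)\right\rangle_a ,
$$

where $\langle\cdot\rangle_a$ is the normalized average over $\theta$ with weight $\sin^{2a-2\epsilon}\theta$. At $d=4$ the last factor is $4\kappa\,\theta/\sin\theta$ for all $\eta$. For general $d$ and $|\eta|\to\infty$ it tends to $4\kappa e^{-2\epsilon|\eta|}\varphi$, with

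$$
\varphi=\sin^{1-2\sigma}\theta\int_0^\theta d\theta'\,\sin^{-2\epsilon}\theta' .
$$

As in Eq. (10), the $-\cos\theta$ term gives $4\kappa\langle-\varphi\cos\theta\rangle_a/\epsilon$. One integration by parts shows that this average is exactly $1/(2a)$. The second term is finite and gives $8\kappa\langle\theta(\pi-\theta)\rangle_a$. Two integrations by parts show that this average increases by $1/(2a^2)$ from $a-1$ to $a$, starting at $\pi^2/6$. The diagram is therefore $\kappa\,[\,2/(a\epsilon)+4\pi^2/3+4S_a^{(2)}\,]$.

The five terms add up to Eq. (9). For $a=1$ this is the known heavy-light result of Ref. [15].

**Power corrections.** Relative to the free massless propagator, a line with label $a$ has the vector and scalar parts

$$
v_a=a-\frac{m^2\tau^2}4+\delta_{a1}\frac{\pi^2m\langle\bar qq\rangle\tau^4}{24},\qquad s_a=\frac{m\tau}2-\delta_{a1}\frac{\pi^2\langle\bar qq\rangle\tau^3}6 ,
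$$

where higher powers of $m$ are dropped. The Dirac trace gives $v_av'_b\pm s_as'_b$, with the lower sign when $\Gamma$ contains $\gamma_5$.

For the gluon condensate, absorb $g_s$ into $G_{\mu\nu}$ and set $\tau=1$. The propagator with a straight link over a distance $Y$ has the linear term $-\frac i4D(Y)Y_\nu\gamma^{\nu\alpha\beta}G_{\alpha\beta}$. Its quadratic term averages to zero [16]. Including the flux $\phi$ through the quadrilateral $(0,\,zn_+,\,x+wn_-,\,x)$, the projected line is

$$
\frac{e^{i\phi}}{(1-\xi)^2}\left\{\gamma_4+\frac{1-\xi}4\Big[\gamma_4(G_{12}+iE_4)+i\gamma_3E_3\Big]\right\},\qquad i\phi=\frac{iE_4}2+\frac{\xi G_{12}}4 ,
$$

where $\xi=zw$ and $E_p=zG_{+p}+wG_{-p}$.

For two fields on the same line, $\langle G_{12}^2\rangle=\langle g_s^2GG\rangle/72$ and $\langle G_{+p}G_{-q}\rangle=\frac12\delta_{pq}\langle G_{12}^2\rangle$. For fields on different lines these averages are multiplied by $-\frac12$. In units of $\langle g_s^2GG\rangle/2304$, each line gives $-3[(1-\xi)^{-2}-1]$, and the two lines together give

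$$
\frac{-1+\frac12(z_1w_2+z_2w_1)\left[(3-\xi_1)(3-\xi_2)+(2\delta-1)(1-\xi_1)(1-\xi_2)\right]}{(1-\xi_1)^2(1-\xi_2)^2}.
$$

Expanding in $z_i$ and $w_i$, we obtain the diagonal entries

$$
\begin{aligned}
\Pi^{\rm pow}_{ab,ab}={}&-\frac{\tau^2}4\left(bm^2+am'^2\mp mm'\right)+\frac{\pi^2\tau^4}{24}\left[\delta_{a1}\langle\bar qq\rangle(bm\mp2m')+\delta_{b1}\langle\bar q'q'\rangle(am'\mp2m)\right]\\
&-\frac{\langle g_s^2GG\rangle\tau^4}{2304}\,ab\,(7-3\delta_{a1}-3\delta_{b1}).
\end{aligned}
$$

The off-diagonal entries vanish for $k>1$. For $k=1$ they are

$$
\Pi^{\rm pow}_{ab,a'b'}=\frac{\langle g_s^2GG\rangle\tau^4}{2304}\,(2ab'+a+b'+\delta).
$$

For $j=1$ the gluon term agrees with Ref. [8].

For the error estimate in Sect. 3, the massless equation of motion gives $\langle\mathcal D_\mu\mathcal D_\nu q\,\bar q\rangle\propto\delta_{\mu\nu}+\frac13\gamma_{\mu\nu}$. This adds $-\pi^2\langle\bar sg_s\sigma Gs\rangle\tau^5/72$ to $s_2$. With $\langle\bar sg_s\sigma Gs\rangle=-0.0088\ {\rm GeV}^5$, its square adds $0.025$ to $c^T\Pi c/N$ for $J_\lambda$, located at $\omega=0$. This is only part of the dimension-10 term.
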